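\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\HQ}{H^{\mathsf{Q}}}
\newcommand{\EM}{\mathsf{K}}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\coker}{coker}
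\DeclareMathOperator{\Stab}{Stab}

\title[Quillen homology and finite ambiguity]{Quillen homology and the classification of structured ring spectra up to finite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An operad $\capO$ in spectra supplies a homology theory for its algebras, namely Quillen homology, the derived functor $\TQ$ of indecomposables. Harper \cite{Harper} identified $\TQ(X)$ with the realization of a simplicial bar construction and proposed it as a source of invariants for all such algebraic structures. It is now known to satisfy Hurewicz and Whitehead theorems \cite{HH}, so that it recognizes when a \emph{given} map of connected algebras is an equivalence. This paper is about the classification problem, where no map is given: how far does Quillen homology go toward determining an algebra?

Over the rationals the problem is algebraic, since rational algebras are differential graded algebras in characteristic zero. Integrally, it involves the stable stems, the homology of symmetric groups, and power operations of every order, and one cannot expect an explicit answer. We prove that, for finite algebras, all of these phenomena together account for only a finite ambiguity once the integral Quillen homology is specified.

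Let $\capR$ be the sphere spectrum $S$ or the Eilenberg--Mac~Lane spectrum $H\ZZ$. Call an $\capR$-module \emph{of finite type} if it is connective and each homotopy group is finitely generated. Let $\capO$ be an operad in $\capR$-modules with $\capO[\mathbf 0]=*$ and $\capO[\mathbf 1]=\capR$. The \emph{integral Quillen homology groups} of an $\capO$-algebra $X$ are
\[
\HQ_j(X):=\pi_j\bigl(H\ZZ\wedge_\capR\TQ(X)\bigr).
\]
We say that $X$ is \emph{finite} if it is $0$-connected and $\bigoplus_j\HQ_j(X)$ is finitely generated. For instance, an algebra built from finitely many cells of positive dimension is finite. If $V$ is a graded abelian group, a \emph{$V$-marking} of $X$ is an isomorphism $V\cong\HQ_*(X)$. Equivalences of marked algebras are required to respect the markings. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\capO$ be an operad in $\capR$-modules such that $\capO[\mathbf 0]=*$, $\capO[\mathbf 1]=\capR$, and each $\capO[\mathbf t]$ is of finite type. Let $V$ be a finitely generated graded abelian group. Then every fiber of the rationalization map on equivalence classes
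\[
\left\{\begin{array}{c}\text{$V$-marked}\\ \text{finite $\capO$-algebras}\end{array}\right\}
\rarrow
\left\{\begin{array}{c}\text{$(V\otimes\QQ)$-marked}\\ \text{rational $\capO$-algebras}\end{array}\right\}
\]
is finite. In particular, a finite $\capO$-algebra $X$ is determined, up to finitely many possibilities, by its rationalization $X_\QQ$, the lattice which $\HQ_*(X)$ defines in $\HQ_*(X_\QQ)$, and the order of the torsion subgroup of $\HQ_*(X)$.
\end{thm}

\begin{rem}\label{rem:examples}
The position of the lattice is needed. Consider non-unital differential graded rings freely generated by $x,y$ in degree $2$ and $z$ in degree $5$, with $dz=Nxy$ and $N\geq1$. They are pairwise inequivalent, although their rationalizations and their Quillen homology groups agree. Finiteness is also needed. For the trivial operad in spectra, choosing either $S\vee S^2$ or $S\cup_\eta e^2$ as $C_i$ for each $i\geq1$ gives uncountably many spectra $\bigvee_i\Sigma^{10i}C_i$ with the same marked rationalization.
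\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes our conventions. Besides the $0$-connected algebras above, we treat connective unital $E_d$ algebras, $1\leq d\leq\infty$; the next three theorems hold in both contexts. An algebra is \emph{truncated} if its homotopy groups vanish in high degrees. Section \ref{sec:postnikov} describes Postnikov sections by Quillen cohomology, and Section \ref{sec:arith} collects facts about arithmetic groups. The main theorem depends on the following description of the space $\Aut(X)$ of self-equivalences, which is proved in Section \ref{sec:aut}.

\begin{thm}\label{thm:arith}
Let $X$ be finite, or truncated and of finite type. The functor $K\mapsto\pi_0\Aut(X_K)$ on commutative $\QQ$-algebras is a linear algebraic group $G_X$, and the homomorphism
\[
\pi_0\Aut(X)\rarrow G_X(\QQ)
\]
has finite kernel and arithmetic image. The higher homotopy groups of $\Aut(X)$ are finitely generated. Consequently $\pi_0\Aut(X)$ is finitely presented, and $B\Aut(X)$ is equivalent to a CW complex with finite skeleta.
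\end{thm}

For example, $MU_\QQ$ is the free commutative algebra on one generator in each positive even degree. Hence the group of $E_\infty$ self-equivalences of the Postnikov section $\tau_{2n}MU$ is virtually nilpotent, of Hirsch length $\sum_{i=1}^n(p(i)-1)$, where $p(i)$ is the number of partitions of $i$.

In Section \ref{sec:ambiguity} we prove Theorem \ref{thm:main}, together with a companion in which the homotopy groups are marked.

\begin{thm}\label{thm:homotopy}
Let $P$ be a finitely generated graded abelian group. Rationalization is finite-to-one on equivalence classes of algebras $X$ equipped with an isomorphism $P\cong\pi_*X$.
\end{thm}

Section \ref{sec:local} shows that working one prime at a time also loses only a finite amount of information.

\begin{thm}\label{thm:genus}
Let $X$ be finite, or truncated and of finite type. Up to equivalence, there are only finitely many algebras $X'$ of finite type whose $p$-completions are equivalent to those of $X$ for all primes $p$.
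\end{thm}

In Section \ref{sec:comm} we apply these results to the uniqueness of multiplicative structures.

\begin{thm}\label{thm:comm}
Let $R$ be a truncated $E_1$ ring spectrum of finite type. Up to equivalence, there are only finitely many
\begin{itemize}
\item[(a)] $E_\infty$ ring spectra,
\item[(b)] $E_1$ $H\ZZ$-algebras, or equivalently differential graded rings,
\item[(c)] $E_\infty$ $H\ZZ$-algebras,
\end{itemize}
whose underlying $E_1$ ring spectrum is equivalent to $R$.
\end{thm}

For chain complexes, Section \ref{sec:chain} removes the remaining ambiguity by an algorithm.

\begin{thm}\label{thm:algorithm}
Let $\capO$ be an explicitly given operad in non-negative chain complexes over $\ZZ$, with $\capO[\mathbf 0]=0$, $\capO[\mathbf 1]=\ZZ$, and each $\capO[\mathbf t]$ degreewise finitely generated and free over $\ZZ\Sigma_t$. There is an algorithm which decides whether two $\capO$-algebras, each presented by finitely many cells of positive dimension, are weakly equivalent.
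\end{thm}

Three auxiliary propositions are proved at the end, in Section \ref{sec:proofs}.

\subsection{Relationship to previous work}

Sullivan \cite{Sullivan} classified simply connected finite complexes up to finite ambiguity by rational homotopy type and lattices. He and Wilkerson \cite{Wilkerson} proved arithmeticity for their self-equivalences, and Wilkerson proved finiteness of the genus. Dror, Dwyer and Kan \cite{DDK} deduced finiteness properties of classifying spaces. Theorems \ref{thm:main} and \ref{thm:arith}--\ref{thm:genus} are the corresponding results for structured ring spectra. The strategy of following an arithmetic group up a Postnikov tower is due to Sullivan and Wilkerson. We construct $G_X$ from its functor of points, without minimal models, which allows $\pi_0$ of an $E_d$ algebra to be any ring with finitely generated additive group.

For algebras over operads, the closest results are the finiteness, Hurewicz and Whitehead theorems of Harper and Hess \cite{HH}, and the theorem of Ching and Harper \cite{CH} that a $0$-connected algebra can be recovered from $\TQ(X)$ with its full coherent coalgebra structure. Heuts \cite{Heuts} determined the range of such Koszul duality without connectivity. Theorem \ref{thm:main} shows that for finite algebras, up to finite ambiguity, that coherent structure is needed only rationally. The use of Quillen cohomology for $k$-invariants follows Basterra \cite{Basterra}.

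Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} proved that in characteristic zero a commutative differential graded algebra is determined by its underlying associative algebra. Theorem \ref{thm:comm} extends this to the sphere, up to finite ambiguity, and uses their argument as its rational input. Dugger and Shipley \cite{DS} found inequivalent differential graded rings with finite homology and equivalent ring spectra, so the conclusion of Theorem \ref{thm:comm}(b) cannot be improved to uniqueness. The idea of deciding equivalence by the algorithm of Grunewald and Segal \cite{GS} was used for spaces by Nabutovsky and Weinberger \cite{NW}.

We do not obtain numerical bounds for the finite sets above, an algorithm over the sphere spectrum, or any result for non-connective algebras.

\section{Preliminaries on algebras over operads}
\label{sec:prelim}

Here we specify the algebras under consideration and record what we need from the bar construction.

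\begin{assumption}
Outside Section \ref{sec:chain}, we work in one of two contexts.
\begin{itemize}
\item[(A)] The operad $\capO$ is as in Theorem \ref{thm:main}, and algebras are $0$-connected.
\item[(B)] The operad $\capO$ is the unital $E_d$ operad in $\capR$-modules, $1\leq d\leq\infty$, and algebras are connective.
\end{itemize}
The word ``finite'' and the groups $\HQ_*$ refer only to context \textup{(A)}.
\end{assumption}

We use the $\infty$-category presented by the positive flat stable model structure on $\capO$-algebras \cite{Harper,HH}, and all constructions are derived. We write $\tau_nX$ for the Postnikov section with homotopy in degrees at most $n$.

For a commutative $\QQ$-algebra $K$, put $X_K:=HK\wedge_\capR X$. This is regarded as an algebra in $HK$-modules, and its self-equivalences and Quillen homology are formed there. Then $\pi_*X_K=\pi_*X\otimes K$ and $\HQ_*(X_K)=\HQ_*(X)\otimes K$. Base change commutes with Postnikov sections and pullbacks.

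The forgetful functor from algebras preserves filtered homotopy colimits and realizations \cite[Theorem 1.6]{Harper}. In context (A), the bar resolution gives \cite[Theorem 1.1]{Harper}
\begin{equation}\label{eq:bar}
\TQ(X)\simeq|\BAR(I,\capO,X)|,\qquad \BAR(I,\capO,X)_s=\capO^s(X),
\end{equation}
where $\capO(X)=\bigvee_{t\geq1}(\capO[\mathbf t]\wedge X^{\wedge t})_{h\Sigma_t}$. See \cite{HH} for these results over a general base. The next proposition is a form of results in \cite{HH}; we include its short proof.

\begin{prop}\label{prop:hurewicz}
In context \textup{(A)} the following hold.
\begin{itemize}
\item[(a)] A map inducing an isomorphism on $\HQ_*$ is an equivalence.
\item[(b)] Let $n\geq1$ and $A=\tau_{n-1}X$. Then $\HQ_j(X)\cong\HQ_j(A)$ for $j<n$, and there is a natural exact sequence
\[
\HQ_{n+1}(X)\to\HQ_{n+1}(A)\to\pi_nX\to\HQ_n(X)\to\HQ_n(A)\to0.
\]
\item[(c)] $X$ is of finite type if and only if every $\HQ_j(X)$ is finitely generated.
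\end{itemize}
Parts \textup{(a)} and \textup{(b)} also hold over $K$.
\end{prop}

\begin{proof}
Let $X\to Y$ be a map with $\pi_j(Y,X)=0$ for $j\leq n$. The cofiber of $X^{\wedge t}\to Y^{\wedge t}$ has no homotopy below degree $n+t$. Hence the simplicial group $s\mapsto\pi_j(\capO^sY,\capO^sX)$ is zero for $j\leq n$ and constant for $j=n+1$. By \eqref{eq:bar}, $\pi_j(Y,X)\cong\HQ_j(Y,X)$ for $j\leq n+1$. This gives (a) and (b).

If $X$ is of finite type, then so is $\capO(X)$, because its $t$-th summand has no homotopy below degree $t$. Thus $\TQ(X)$ is of finite type by \eqref{eq:bar}. For the converse in (c), apply this to $\tau_{n-1}X$ and use (b) inductively.
\end{proof}

\section{Postnikov sections and Quillen cohomology}
\label{sec:postnikov}

This section reduces the passage from one Postnikov section to the next to a group action on a finitely generated abelian group.

\begin{defn}
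Let $B$ be a discrete algebra. A \emph{$B$-module} is an abelian group $M$ with a $\pi_0\capO$-algebra structure on $B\oplus M$ for which $B$ is a subalgebra and $M$ is a square-zero ideal. This is an abelian group object over $B$. Let $\EM(M,j)\to B$ be its $j$-fold delooping. For an algebra $X$ over $B$, \emph{Quillen cohomology} is
\[
H^j(X;M):=\pi_0\Map_{/B}\bigl(X,\EM(M,j)\bigr).
\]
The $i$-th homotopy group of this mapping space is $H^{j-i}(X;M)$, which is zero for $i>j$.
\end{defn}

Each $\pi_nX$ is a $\pi_0X$-module. In context (B), modules are ordinary bimodules if $d=1$ and ordinary modules if $d>1$. In context (A) we have $B=0$, modules are abelian groups, and $H^j(X;M)=[\TQ(X),\Sigma^jHM]$. In that case there is an exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(\HQ_{j-1}(X),M)\to H^j(X;M)\to\Hom(\HQ_j(X),M)\to0.
\end{equation}

The following standard description of $k$-invariants is proved in Section \ref{sec:proofs}.

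\begin{prop}\label{prop:kinv}
Let $n\geq1$, let $A\simeq\tau_{n-1}A$, and let $M$ be a module over $B=\pi_0A$. Pulling back the zero section identifies $\Map_{/B}(A,\EM(M,n+1))$ with the space of algebras $X\simeq\tau_nX$ equipped with an equivalence $\tau_{n-1}X\simeq A$ and a module isomorphism $\pi_nX\cong M$. The same holds over $K$, compatibly with base change.
\end{prop}

Let $\Aut(A,M)$ be the space of pairs consisting of a self-equivalence of $A$ and an additive automorphism of $M$ which together preserve the module structure. Its higher homotopy groups are those of $\Aut(A)$. Forgetting the identifications in Proposition \ref{prop:kinv} gives a space of algebras which fibers over $B\Aut(A,M)$ with fiber $\Map_{/B}(A,\EM(M,n+1))$. Its components are therefore the orbits of $\pi_0\Aut(A,M)$ on $H^{n+1}(A;M)$. If $X$ corresponds to the class $k$, the homotopy sequence of this fibration gives
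\begin{equation}\label{eq:low}
\pi_1\Aut(A)\to H^n(A;M)\to\pi_0\Aut(X)\to\Stab(k)\to1
\end{equation}
and, for $j\geq1$,
\begin{multline}\label{eq:high}
\pi_{j+1}\Aut(A)\to H^{n-j}(A;M)\to\pi_j\Aut(X)\\
\to\pi_j\Aut(A)\to H^{n-j+1}(A;M).
\end{multline}
Both are exact sequences of groups, natural under base change.

\begin{prop}\label{prop:fg}
Let $A$ be of finite type and let $M$ be a $\pi_0A$-module which is finitely generated as an abelian group. Then $H^j(A;M)$ is finitely generated, and $H^j(A;M)\otimes K\cong H^j(A_K;M\otimes K)$, naturally in $K$.
\end{prop}

\begin{proof}
By adjunction, $H^j(A_K;M\otimes K)=H^j(A;M\otimes K)$. It suffices to write $H^j(A;-)=[L,\Sigma^j-]_U$ for a connective ring spectrum $U$ and a bounded below $U$-module $L$ with finitely many cells in each dimension. Indeed, these groups are then computed by a cellular cochain complex whose terms are finite sums of copies of the coefficients, and $K$ is flat over $\ZZ$.

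In context (A), take $U=\capR$ and $L=\TQ(A)$, and use Proposition \ref{prop:hurewicz}(c). In context (B), take the enveloping ring and the cotangent complex. For $d=\infty$ we have $U=A$, and $L$ has the required property by \cite[7.2.4.31 and 7.4.3.18]{HA}.

For $d<\infty$, the ring $U$ is the factorization homology of $A$ over $S^{d-1}\times\mathbb R$, and there is a cofiber sequence $U\to A\to\Sigma^dL$ \cite{Francis}, \cite[7.3.5.1]{HA}. Decomposing spheres into hemispheres expresses $U$ as an iterated bar construction starting from $A\wedge_\capR A$. Thus $U$ is of finite type, and $L$ is bounded below with finitely generated homotopy groups. Such a module can be built with finitely many cells in each dimension.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $X,X'$ be finite, with Quillen homology vanishing above degree $m$, and let $n>m$. Then truncation, from the space of equivalences $X\to X'$ to the space of equivalences $\tau_nX\to\tau_nX'$, is $(n-m)$-connected. In particular it is bijective on components. The same holds for $X_K$ and $X'_K$.
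\end{prop}

\begin{proof}
For $r>n$, the map $\Map(X,\tau_rX')\to\Map(X,\tau_{r-1}X')$ is the homotopy fiber of a map to $\Map(X,\EM(\pi_rX',r+1))$. The last space is $(r-m-1)$-connected by \eqref{eq:uct}. Passing to the limit shows that
\[
\Map(X,X')\rarrow\Map(X,\tau_nX')\simeq\Map(\tau_nX,\tau_nX')
\]
is $(n-m)$-connected. If $\tau_nf$ is an equivalence, then $f$ induces an isomorphism on $\HQ_j$ for $j\leq n$, hence for all $j$. So $f$ is an equivalence by Proposition \ref{prop:hurewicz}. Over $K$ the argument is the same, since $H^j(X_K;M)=\Hom(\HQ_j(X),M)$ for a $K$-module $M$.
\end{proof}

\section{Arithmetic groups}
\label{sec:arith}

We now list the group theory used below. Algebraic groups are linear and defined over $\QQ$. A subgroup of $G(\QQ)$ is \emph{arithmetic} if it is commensurable with $G(\QQ)\cap\GL_N(\ZZ)$ for some, and hence every, embedding $G\subset\GL_N$.

The intersection of an arithmetic subgroup with a closed subgroup is arithmetic, as is its image under a surjection of algebraic groups. An arithmetic subgroup preserves a lattice in every rational representation. If $G$ is unipotent, it is cocompact in $G(\mathbb R)$. For these facts see \cite[Chapter 4]{PR}. Arithmetic groups have classifying spaces with finite skeleta \cite{BScorners}.

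\begin{defn}
A homomorphism $\Gamma\to G(\QQ)$ is \emph{arithmetic} if its kernel is finite and its image is an arithmetic subgroup.
\end{defn}

This property passes to products, to subgroups of finite index, and to the inverse image of a closed subgroup of $G$. It holds for $\Aut(P)\to\GL(P\otimes\QQ)$ whenever $P$ is a finitely generated abelian group.

A \emph{vector group} is a functor $K\mapsto W\otimes K$ with $W$ a finite-dimensional $\QQ$-vector space. In characteristic zero, homomorphisms between vector groups are linear, and every commutative unipotent group is a vector group. The proofs of the next two propositions appear in Section \ref{sec:proofs}.

\begin{prop}\label{prop:operations}
Let $P$ be a finitely generated abelian group with finitely many multilinear operations $P^t\to P$, $t\geq0$.
\begin{itemize}
\item[(a)] The additive automorphisms which preserve the operations have finite index among those which preserve them rationally.
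\item[(b)] Only finitely many systems of operations on $P$ have the same rationalization as the given one.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:extension}
Let $1\to N\to G\to G''\to1$ be an extension of algebraic groups with $N$ a vector group. Suppose an extension $1\to\Gamma'\to\Gamma\to\Gamma''\to1$ maps to its sequence of rational points. If $\Gamma'\to N(\QQ)$ and $\Gamma''\to G''(\QQ)$ are arithmetic, then so is $\Gamma\to G(\QQ)$.
\end{prop}

The finiteness in the main theorem comes from the following observation.

\begin{prop}\label{prop:orbits}
Let $U$ be unipotent and let $\Gamma\to U(\QQ)$ be arithmetic. Suppose $\Gamma$ acts on a finitely generated abelian group $P$, compatibly with an algebraic representation of $U$ on $P\otimes\QQ$. The elements of $P$ lying over a single $U(\QQ)$-orbit form finitely many $\Gamma$-orbits.
\end{prop}

\begin{proof}
Write the orbit as $U(\QQ)v$ and choose a compact set $C$ with $U(\mathbb R)=\Gamma C$. Each $\Gamma$-orbit in question contains an element whose image lies in the compact set $Cv\subset P\otimes\mathbb R$. Only finitely many elements of $P$ have this property.
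\end{proof}

\section{Self-equivalences of algebras over operads}
\label{sec:aut}

Our goal in this section is Theorem \ref{thm:arith}. Write $\Gamma_X=\pi_0\Aut(X)$ and $G_X(K)=\pi_0\Aut(X_K)$. Let $U_X(K)$ be the kernel of the action of $G_X(K)$ on $\pi_*X\otimes K$. We begin with a criterion for representability.

\begin{prop}\label{prop:yoneda}
Let $1\to N\to F\to G\to1$ be a sequence of group-valued functors on commutative $\QQ$-algebras which is exact on every $K$. If $N$ and $G$ are algebraic groups, then so is $F$.
\end{prop}

\begin{proof}
Lift the universal point of $G(\QQ[G])$ to $F(\QQ[G])$. This defines a section of $F\to G$ as set-valued functors. Hence $F$ is represented by the affine scheme $N\times G$.
\end{proof}

\begin{prop}\label{prop:induction}
Let $X$ be truncated and of finite type.
\begin{itemize}
\item[(a)] For $j\geq1$, the functor $K\mapsto\pi_j\Aut(X_K)$ is a vector group. The group $\pi_j\Aut(X)$ is finitely generated, and $\pi_j\Aut(X)\otimes\QQ\cong\pi_j\Aut(X_\QQ)$.
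\item[(b)] $G_X$ is an algebraic group and $U_X$ is unipotent.
\item[(c)] $\Gamma_X\to G_X(\QQ)$ is arithmetic.
\end{itemize}
\end{prop}

\begin{proof}
Suppose $X\simeq\tau_nX$ and induct on $n$. If $n=0$, then $X$ is zero or an ordinary ring, and $\Aut(X)$ is discrete. In this case $G_X$ is a closed subgroup of $\GL(\pi_0X\otimes\QQ)$, and (c) follows from Proposition \ref{prop:operations}(a).

Now let $n\geq1$. Put $A=\tau_{n-1}X$ and $M=\pi_nX$, and let $k\in H^{n+1}(A;M)$ classify $X$.

Consider \eqref{eq:high} over $K$, as a sequence of functors of $K$. By induction and Proposition \ref{prop:fg}, its four outer terms are vector groups. The first and last maps are natural homomorphisms, hence linear. So the middle term is an extension of one vector group by another. It is commutative, and is therefore a vector group by Proposition \ref{prop:yoneda}. The rest of (a) follows by comparing \eqref{eq:high} with its rational version and applying the five lemma.

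Compatibility with the module structure is a closed condition. Thus
\[
G_{A,M}(K):=\pi_0\Aut(A_K,M\otimes K)
\]
defines a closed subgroup of $G_A\times\GL(M\otimes\QQ)$. Apply Proposition \ref{prop:operations}(a) to $\pi_0A\oplus M$. It shows that $\pi_0\Aut(A,M)$ has finite index in the inverse image of $G_{A,M}(\QQ)$ in $\Gamma_A\times\Aut(M)$. Hence $\pi_0\Aut(A,M)\to G_{A,M}(\QQ)$ is arithmetic.

The group $G_{A,M}(K)$ acts on $H^{n+1}(A;M)\otimes K$ by Proposition \ref{prop:fg}. This action is natural in $K$. It is also $K$-linear, since scalars act by endomorphisms of the coefficients. It is therefore an algebraic representation. Let $G''$ be the stabilizer of $k_\QQ$, a closed subgroup. Only finitely many classes in $H^{n+1}(A;M)$ rationalize to $k_\QQ$. So $\Stab(k)$ has finite index in the inverse image of $G''(\QQ)$, and $\Stab(k)\to G''(\QQ)$ is arithmetic.

Let $\Gamma'$ be the cokernel of the first map in \eqref{eq:low}, and let $N(K)$ be the corresponding cokernel over $K$. By (a) for $A$ and Proposition \ref{prop:fg}, $N$ is a vector group, $\Gamma'$ is finitely generated, and $\Gamma'\otimes\QQ=N(\QQ)$. Sequence \eqref{eq:low} now gives compatible extensions
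\begin{gather*}
1\to\Gamma'\to\Gamma_X\to\Stab(k)\to1,\\
1\to N(K)\to G_X(K)\to G''(K)\to1.
\end{gather*}
Thus $G_X$ is algebraic by Proposition \ref{prop:yoneda}, and (c) follows from Proposition \ref{prop:extension}. Finally, $U_X$ is an extension of a closed subgroup of $U_A$ by $N$, so it is unipotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
For truncated $X$, everything except the last sentence is in Proposition \ref{prop:induction}. Proposition \ref{prop:reduce}, with $n$ large, transfers these assertions to finite $X$. An extension of an arithmetic group by a finite group has a classifying space with finite skeleta. The same then holds for any connected space with that fundamental group and finitely generated higher homotopy groups \cite{DDK}.
\end{proof}

\section{Classification up to finite ambiguity}
\label{sec:ambiguity}

We turn to Theorems \ref{thm:homotopy} and \ref{thm:main}. In both, the marking cuts the relevant symmetry group down to a unipotent group.

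\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Induct on the top degree $n$ of $P$. The case $n=0$ is Proposition \ref{prop:operations}(b). For $n\geq1$, consider the marked algebras $X$ with a fixed marked rationalization. By induction there are finitely many possibilities for the marked algebra $A=\tau_{n-1}X$. By Proposition \ref{prop:operations}(b) there are finitely many for the module structure $M$ on $P_n$. Fix $A$ and $M$.

Let $\Gamma\subset\Gamma_A$ be the subgroup acting trivially on $\pi_*A$. By Proposition \ref{prop:kinv}, the marked algebras with these data correspond to the $\Gamma$-orbits in $H^{n+1}(A;M)$. Their marked rationalizations correspond to $U_A(\QQ)$-orbits. The group $\Gamma$ has finite index in the inverse image of $U_A(\QQ)$, because $\Aut(P)\to\GL(P\otimes\QQ)$ has finite kernel. Hence $\Gamma\to U_A(\QQ)$ is arithmetic, and Proposition \ref{prop:orbits} applies.
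\end{proof}

For the rest of this section we are in context (A). If $X$ is truncated and of finite type, then each $\HQ_j(X)\otimes\QQ$ is an algebraic representation of $G_X$, since $\HQ_j(X_K)=\HQ_j(X)\otimes K$.

\begin{prop}\label{prop:unipotent}
Let $X\simeq\tau_nX$ be of finite type. An element $g\in G_X(\mathbb C)$ which acts unipotently on $\HQ_j(X)\otimes\mathbb C$ for all $j\leq n$ is unipotent.
\end{prop}

\begin{proof}
Induct on $n$, the case $n=0$ being trivial. The image of $g$ in $G_A(\mathbb C)$, where $A=\tau_{n-1}X$, is unipotent by induction. So $g$ acts unipotently on $\pi_*A\otimes\mathbb C$ and on $\HQ_{n+1}(A)\otimes\mathbb C$. By Proposition \ref{prop:hurewicz}(b), it also acts unipotently on $\pi_nX\otimes\mathbb C$. Its semisimple part therefore lies in the unipotent group $U_X$, and must be trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ range over one fiber of rationalization. Composing its marking with truncation gives a graded homomorphism
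\[
v_n\colon V\rarrow\HQ_*(\tau_nX).
\]
We retain this homomorphism in all degrees, including those above $n$. We claim that, for each $n$, the pairs $(\tau_nX,v_n)$ fall into finitely many equivalence classes. For $n$ above the top degree of $V$, this proves the theorem by Proposition \ref{prop:reduce}.

The claim is trivial for $n=0$. For the inductive step we may assume that each $(\tau_{n-1}X,v_{n-1})$ has been identified with one fixed pair $(A,a)$. Put
\[
C=\coker\bigl(a\colon V_{n+1}\to\HQ_{n+1}(A)\bigr),\qquad
D=\ker\bigl(a\colon V_n\to\HQ_n(A)\bigr).
\]
By Proposition \ref{prop:hurewicz}, these groups are finitely generated and $\pi_nX$ is an extension of $D$ by $C$. Since $\Ext(D,C)$ is finite, we may assume that this extension has been identified with a fixed one,
\[
0\to C\to M\to D\to0.
\]

The $k$-invariant of $\tau_nX$ gives a map of pairs $(A,\tau_nX)\to(\EM(M,n+1),*)$ which is an isomorphism on relative $\pi_{n+1}$. By naturality of the Hurewicz map, its image in $\Hom(\HQ_{n+1}(A),M)$ is the composite $\HQ_{n+1}(A)\to C\to M$. The Ext term in \eqref{eq:uct} is finite, so only finitely many $k$-invariants occur. We may therefore identify every $\tau_nX$ with one fixed algebra $A'$, compatibly with the identifications with $A$ and $M$.

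It remains to control $v_n$ as an element of the finitely generated group
\[
P=\textstyle\bigoplus_j\Hom\bigl(V_j,\HQ_j(A')\bigr).
\]
Let $D'$ be the kernel of $\HQ_n(A')\to\HQ_n(A)$. In degrees below $n$, the map $v_n$ is a fixed isomorphism, determined by $a$. In degree $n$ it is an isomorphism which carries $D$ to $D'$. The induced isomorphism $D\to D'$ is fixed, because it commutes with the two fixed surjections from $M$. The induced isomorphism $V_n/D\to\HQ_n(A)$ is fixed as well, being given by $a$.

Let $U\subset G_{A'}$ be the closed subgroup acting trivially on the rationalizations of $D'$, of $\HQ_n(A)$, and of $\HQ_j(A')$ for $j<n$. It is unipotent by Proposition \ref{prop:unipotent}. Any two of our algebras are rationally equivalent as marked algebras. Truncating such an equivalence gives an element of $G_{A'}(\QQ)$ which carries one rationalized map $v_n$ to the other. By the preceding paragraph, this element lies in $U(\QQ)$.

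Thus all the elements $v_n\in P$ lie over one $U(\QQ)$-orbit. The inverse image $\Gamma$ of $U(\QQ)$ in $\Gamma_{A'}$ maps arithmetically to $U(\QQ)$ by Proposition \ref{prop:induction}. By Proposition \ref{prop:orbits}, the elements $v_n$ lie in finitely many $\Gamma$-orbits. Elements of one orbit give equivalent pairs $(A',v_n)$, which proves the claim.
\end{proof}

\section{Algebras with equivalent completions}
\label{sec:local}

This section proves Theorem \ref{thm:genus}. We use two finiteness theorems for an algebraic group $G$ with a finite-dimensional rational representation $W$.
\begin{itemize}
\item[(i)] The vectors in $W$ which are $G(\QQ_p)$-conjugate to a given vector for every $p$ form finitely many $G(\QQ)$-orbits \cite[Section 7]{BSgalois}.
\item[(ii)] The lattices in $W$ whose $p$-completions are $G(\QQ_p)$-conjugate to those of a given lattice for every $p$ form finitely many $G(\QQ)$-orbits. This is finiteness of the class number of $G$ \cite[Theorem 5.1]{Borel}.
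\end{itemize}

For $X$ of finite type, the $p$-completion is $\capR^\wedge_p\wedge_\capR X$. An equivalence between $p$-complete algebras is automatically $\capR^\wedge_p$-linear. So an equivalence of the $p$-completions of $X$ and $X'$ gives an equivalence $X_{\QQ_p}\simeq X'_{\QQ_p}$ which matches the $\ZZ_p$-lattices in homotopy.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
A finitely generated abelian group is determined by its completions. So every $X'$ under consideration has the same homotopy groups as $X$, and in context (A) the same Quillen homology groups. By Proposition \ref{prop:reduce}, we may assume that $X$ is truncated.

We first show, by induction on $n$, that only finitely many rational algebras $\tau_nX'_\QQ$ occur. For $n=0$, apply (i) to the general linear group acting on multiplication tensors. For $n\geq1$, we may assume that all the $\tau_{n-1}X'_\QQ$ have been identified with $A_\QQ$, where $A$ is the Postnikov section of one of the $X'$. Choose bases of the spaces $\pi_nX'_\QQ$, which have a common dimension $r$. The module structures are then vectors in a representation of $G_A\times\GL_r$, and they are conjugate over every $\QQ_p$. By (i), we may assume that they all equal $M\otimes\QQ$, where $M$ is the $n$-th homotopy group of one of the $X'$ and $A$ is its Postnikov section. The rational $k$-invariants are now vectors in $H^{n+1}(A;M)\otimes\QQ$ which are conjugate under every $G_{A,M}(\QQ_p)$. A second application of (i) completes the step.

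After replacing $X$ by a member of each rational class in turn, we may assume that every $X'_\QQ$ has been identified with $X_\QQ$. The images of the groups $\pi_*X'$ are lattices in $\pi_*X_\QQ$ whose $p$-completions are $G_X(\QQ_p)$-conjugate for every $p$. By (ii), we may assume that these lattices are all equal. We can then identify all the $\pi_*X'$ with a single group $P$, compatibly with their maps to $\pi_*X_\QQ$. Theorem \ref{thm:homotopy} finishes the argument.
\end{proof}

\begin{rem}
These finite sets can be arbitrarily large. In the example of Remark \ref{rem:examples}, let $dz$ instead be a non-degenerate symmetric tensor $f$ in $x$ and $y$. The subgroup $\ZZ f$ is the kernel of the product $\pi_2\otimes\pi_2\to\pi_4$. Hence the algebra determines the integral binary form $f$ up to equivalence and sign, whereas forms in the same genus give algebras with equivalent completions.
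\end{rem}

\section{Commutative and differential graded refinements}
\label{sec:comm}

Here we deduce Theorem \ref{thm:comm} from Theorem \ref{thm:homotopy}. We need the theorem of \cite{CPRW} with control over the induced map on homotopy. Their argument gives this form, and we recall it in Section \ref{sec:proofs}.

\begin{prop}\label{prop:cprw}
Let $Y,Y'$ be rational $E_\infty$ rings with finite-dimensional total homotopy. An isomorphism $\pi_*Y\cong\pi_*Y'$ which is induced by an $E_1$ equivalence is also induced by an $E_\infty$ equivalence.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Put $P=\pi_*R$. For each refinement $X$, choose an $E_1$ equivalence $R\simeq X$, and use it to identify $\pi_*X$ with $P$. Any two refinements then have rationalizations which are equivalent as marked $E_1$ algebras. Here we use that the rationalization of an $H\ZZ$-algebra is the same whether it is formed over $S$ or over $H\ZZ$. In cases (a) and (c), Proposition \ref{prop:cprw} shows that they are equivalent as marked $E_\infty$ algebras. In each of the three cases, all refinements thus lie in one fiber of the map of Theorem \ref{thm:homotopy}.
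\end{proof}

\section{Operads in chain complexes over the integers}
\label{sec:chain}

In this section $\capO$ is as in Theorem \ref{thm:algorithm}, and constructions are strict. A \emph{finite cell algebra} is an algebra $(\capO(V),d)$ whose underlying graded algebra is free on a finitely generated free graded abelian group $V$ in positive degrees. We regard $V$ as its complex of indecomposables. The input to the algorithm consists of the values of the differentials on generators. Saying that $\capO$ is explicitly given means that its structure constants can be computed in any finite range of arities and degrees.

We use the following standard properties of cell algebras over a $\Sigma$-cofibrant operad \cite[Chapters 12 and 16]{Fresse}.
\begin{itemize}
\item They have the lifting property against surjective weak equivalences.
\item Two of them are weakly equivalent only if there is a single weak equivalence from one to the other, and such a map is a weak equivalence on indecomposables.
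\item Taking the coproduct with the free algebra on a bounded acyclic complex of free groups preserves the weak equivalence type.
\end{itemize}
A bounded acyclic complex of finitely generated free groups is a sum of complexes $\ZZ\xrightarrow{1}\ZZ$, so it is determined by its ranks.

\begin{prop}\label{prop:stable}
Let $X=(\capO(V),d)$ and $X'=(\capO(V'),d')$ be finite cell algebras, and let $D$ be the cone on the identity of $V$. Then $X\simeq X'$ if and only if there is an acyclic free complex $E$, with the same ranks as $V'\oplus\Sigma V$, such that
\[
X\amalg\capO(E)\cong X'\amalg\capO(D).
\]
\end{prop}

\begin{proof}
The condition is clearly sufficient. Conversely, let $f\colon X\to X'$ be a weak equivalence and put $Z=X'\amalg\capO(D)$. Give $V$ and $D$ the trivial algebra structure. The map $Z\to X'\times D$ is a surjective weak equivalence. So the pair consisting of $f$ and $X\to V\to D$ lifts to a weak equivalence $i\colon X\to Z$.

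On indecomposables, $i$ is a degreewise split injection $V\to V'\oplus D$. Its cokernel $E$ is free and acyclic, and has the stated ranks. Choose a basis $\{e_\alpha,de_\alpha\}$ of $E$ and lifts $\tilde e_\alpha\in V'\oplus D\subset Z$. Extend $i$ to $X\amalg\capO(E)\to Z$ by $e_\alpha\mapsto\tilde e_\alpha$ and $de_\alpha\mapsto d\tilde e_\alpha$. This map of differential graded algebras is an isomorphism on indecomposables. Both underlying graded algebras are free on generators of positive degree, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
The ranks determine whether a complex $E$ as in Proposition \ref{prop:stable} exists. If it does, we must decide whether two given differentials $d_1,d_2$ on one free graded algebra $\capO(W)$ are conjugate under an automorphism of that graded algebra.

Let $m$ be the top degree of $W$, and let $F$ be the part of $\capO(W)$ in degrees at most $m$. This is a free abelian group of finite rank. Let $G\subset\GL(F\otimes\QQ)$ be the group of graded automorphisms which commute with all operations whose output has degree at most $m$. It is defined by finitely many explicit equations. Restriction to $F$ identifies the automorphisms of the graded algebra $\capO(W)$ with $G(\QQ)\cap\GL(F)$. A differential is also determined by its restriction to $F$.

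The question is therefore whether two given vectors of $\operatorname{End}(F\otimes\QQ)$ lie in the same orbit of $G(\QQ)\cap\GL(F)$. Grunewald and Segal \cite[Algorithm A]{GS} give an algorithm which decides whether two vectors lie in the same orbit of an explicitly given arithmetic group acting through an explicitly given rational representation.
\end{proof}

\section{Proofs}
\label{sec:proofs}

It remains to establish Propositions \ref{prop:kinv}, \ref{prop:operations} and \ref{prop:extension}, and to recall the argument for Proposition \ref{prop:cprw}.

\begin{proof}[Proof of Proposition \ref{prop:kinv}]
The functor $\Omega^\infty$ from connective $\capO$-algebras to spaces is conservative and preserves sifted colimits. By \cite[5.5.8.22]{HTT}, connective algebras are therefore the product-preserving functors $\mathcal T^{\mathrm{op}}\to\mathsf{Spaces}$, where $\mathcal T$ consists of the free algebras on finite wedges of copies of $\capR$. Postnikov sections, pullbacks, and the objects $\EM(M,j)$ are all formed objectwise.

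Let $\mathcal K$ be the $\infty$-category of unbased spaces of type $K(N,n)$ with $N$ abelian. The functor $\pi_n\colon\mathcal K\to\mathsf{Ab}$ is the left fibration classified by $N\mapsto K(N,n+1)$. Indeed, assign to a point of $K(N,n+1)$ the space of paths to it from the base point. The resulting functor is essentially surjective. It is fully faithful because the space of maps $K(N,n)\to K(N',n)$ inducing a given homomorphism is equivalent to $K(N',n)$ by evaluation.

Presheaves over $A$ are space-valued functors on the category of elements of $A$. The algebras $X\to A$ in the statement give $\mathcal K$-valued functors, together with an identification of their composite with $\pi_n$ with the functor determined by $M$. It makes no difference whether this identification is made over $A$ or over $B$, since $A\to B$ has connected fibers. By the previous paragraph, such functors correspond, by pulling back the zero section, to maps $A\to\EM(M,n+1)$ over $B$. Every such pullback preserves products, and so is an algebra.

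The same argument with based spaces shows that an algebra over and under $B$, whose only further homotopy group is $M$ in degree $j\geq1$, is canonically $\EM(M,j)$. Hence $\EM(M,j)_K\simeq\EM(M\otimes K,j)$. Since base change preserves pullbacks, the classification is compatible with it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:operations}]
Let $T$ be the torsion subgroup of $P$, and let $e>0$ annihilate $T$. Then $eP\cap T=0$. Suppose $g$ preserves an operation $\mu$ rationally and acts trivially on $P/eP$. The difference $g\mu(x_1,\dots,x_t)-\mu(gx_1,\dots,gx_t)$ then lies in $eP\cap T$, and so vanishes. This proves (a). Part (b) holds because $\Hom(P^{\otimes t},T)$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
The kernel of $\Gamma\to G(\QQ)$ is finite. Its image $\Lambda_1$ meets $N(\QQ)$ in a lattice and has arithmetic image in $G''(\QQ)$. Any arithmetic subgroup $\Lambda_2\subset G(\QQ)$ has the same two properties. After passing to subgroups of finite index, $\Lambda_1$ and $\Lambda_2$ have the same image $\Lambda''$ in $G''(\QQ)$.

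Choose finitely many generators of $\Lambda''$, with lifts $a_i\in\Lambda_1$ and $b_i\in\Lambda_2$. Choose a $\Lambda''$-stable lattice $L\subset N(\QQ)$ containing $\Lambda_1\cap N(\QQ)$, $\Lambda_2\cap N(\QQ)$, and all the elements $a_ib_i^{-1}$. Then $L\Lambda_1=L\Lambda_2$, and this group contains both $\Lambda_1$ and $\Lambda_2$ with finite index.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cprw}]
An equivalence between the underlying non-unital algebras of two unital $E_\infty$ algebras refines to a unital equivalence \cite[Section 5.4.4]{HA}, so we may forget units. Identify $\pi_*Y$ with $\pi_*Y'$ by the given isomorphism, and let $W$ be the dual of its suspension. Let $\widehat L\subset\widehat T$ be the completed free graded Lie algebra and the completed tensor algebra on $W$.

By homotopy transfer \cite[Chapters 10 and 11]{LV}, $Y$ and $Y'$ correspond to differentials $d,d'$ on $\widehat L$ without linear terms. The $E_1$ equivalence gives a continuous automorphism $\phi$ of $\widehat T$ with identity linear term such that $d'=\phi d\phi^{-1}$. We must find such an automorphism of $\widehat L$.

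The Poincar\'e--Birkhoff--Witt decomposition gives $\widehat T=\widehat L\oplus J$, where $J$ is stable under derivations of $\widehat L$ and under brackets with $\widehat L$. The Lie algebra of continuous derivations of $\widehat T$ which raise word length therefore splits as $\mathfrak h\oplus\mathfrak p$, according to whether the values on $W$ lie in $\widehat L$ or in $J$. Moreover $[\mathfrak h,\mathfrak p]\subset\mathfrak p$.

By induction on word length, we can write $\phi=e^\mu e^\nu$ with $\mu\in\mathfrak h$ and $\nu\in\mathfrak p$ of degree zero. Then
\[
[\nu,d]+\tfrac12[\nu,[\nu,d]]+\cdots=e^{-\mu}d'e^\mu-d\in\mathfrak h.
\]
If $[\nu,d]$ were nonzero, its term of lowest word length would lie in both $\mathfrak p$ and $\mathfrak h$, which is impossible. So $[\nu,d]=0$, and $e^\mu$ is the required automorphism.
\end{proof}

\end{document}
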